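# Good–Turing total probability estimation: an exact consistency criterion and the sharp minimax constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wagner, Viswanath and Kulkarni proved that the Good–Turing estimator of the total probabilities is strongly consistent when the rescaled symbol probabilities converge in distribution. We replace their hypothesis by a necessary and sufficient condition. We then show that an explicit smoothed Good–Turing estimator needs no hypothesis. For every sequence of distributions, almost surely, its Kullback–Leibler loss is at most $(1+o(1))/(2\sqrt n)$ and its $L^1$ error is at most $(1+o(1))n^{-1/4}$. No estimator improves the constant $1/2$, and none achieves $L^1$ constant below $0.74$. Both minimax risks were previously known only up to polylogarithmic factors.

## 1. Introduction

Draw $n$ i.i.d. symbols from a distribution $P$ on a standard Borel space. We allow $P$ to depend on $n$ and to have a continuous part. Let $\Phi_k$ be the number of symbols seen exactly $k$ times, and let $\xi_k$ be their total probability. The Good–Turing estimator [1] of $\xi=(\xi_k)_{k\ge0}$ is
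$$\zeta_k=(k+1)\Phi_{k+1}/n.$$
Let $D_n=\#\{k\ge1:\Phi_k>0\}$. Logarithms are natural, and $L=\log n$. The letter $C$ denotes absolute constants. The symbols $\lesssim$ and $\tilde O$ hide a factor $CL^C$.

An event holds *with overwhelming probability* (w.o.p.) if, for every $r$, it fails with probability $O(n^{-r})$ uniformly in $P$. By Borel–Cantelli, such events almost surely hold for all large $n$, for every sequence $(P_n)$ and every coupling of the samples.

### Previous results

Wagner, Viswanath and Kulkarni [2] proved that $\|\xi-\zeta\|_1\to0$ almost surely if $nP_n(\{X\})$ converges in distribution, where $X\sim P_n$. Distribution-free bounds for single coordinates appear in [3, 4]. The sharp minimax constant for the single coordinate $\xi_0$ was recently found by Yi and You [5].

For the whole vector, the best results I know of are the following.

* Acharya, Jafarpour, Orlitsky and Suresh [6] constructed an estimator with KL loss $\tilde O(n^{-1/2})$ and $L^1$ error $\tilde O(n^{-1/4})$ for every discrete $P$. They proved both rates optimal up to polylogarithmic factors.
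* Orlitsky and Suresh [7] identified this KL loss with the regret against the best *natural* estimator of $P$. An estimator is natural if it gives equal probabilities to symbols with equal counts.
* Hao and Orlitsky obtained the adaptive KL bound $\tilde O(D_n/n)$ [8] and showed that it is optimal up to logarithmic factors [9].

More recent work treats mixing sequences at the $L^1$ rate $\tilde O(n^{-1/6})$ [10], and regret against a weaker, permutation-invariant oracle [11]. Neither improves the bounds above for $\xi$.

### New results

The first theorem determines exactly when the conclusion of [2] holds. Put
$$q_k(y)=e^{-y}\frac{y^k}{k!},\qquad \lambda_k=\mathbb E\,q_k\big(nP(\{X\})\big),\qquad \Gamma_n(P)=\sum_{k\ge0}\min\Big\{\lambda_k,\frac{k+1}n\Big\}.$$

**Theorem 1.** *With overwhelming probability,*
$$\|\xi-\zeta\|_1\le6\sqrt{\Gamma_n(P)}+Cn^{-1/16}.$$
*With probability at least $1-Cn^{-1/16}$,*
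$$\|\xi-\zeta\|_1\ge\tfrac25\Gamma_n(P)-Cn^{-1/16}.$$
*Hence, for any sequence $(P_n)$, the following are equivalent: $\|\xi-\zeta\|_1\to0$ almost surely; $\|\xi-\zeta\|_1\to0$ in probability; $\Gamma_n(P_n)\to0$.*

We have $\Gamma_n\le m^2/n+\sum_{k\ge m}\lambda_k$ for every integer $m\ge1$. So it suffices that $\sqrt n\,P_n(\{X\})\to0$ in probability, whereas [2] requires probabilities $O(1/n)$.

To handle all distributions, we smooth the $\Phi_k$ before applying the Good–Turing formula. This idea is Good's [1], and the three-range design below follows [6]. Set
$$J=n^{1/5},\qquad K=n^{11/20},\qquad I_k=[k-3L\sqrt k,\ k+3L\sqrt k].$$
For $J<k\le K$, define
$$b_k=\lceil(k/J)^{3/4}\rceil,\qquad w_j=\frac{(b_k-|j|)_+}{b_k^2},\qquad A_k=\sum_jw_j\Phi_{k+j},\qquad B_k=\sum_jw_j\Phi_{k+1+j}.$$
Let $\hat\mu_k$ be the point of $I_k$ nearest to $(k+1)B_k/A_k$, with $\hat\mu_k=k$ if $A_k=0$. Our estimator is
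$$\hat\xi_k=\frac{\hat M_k}{\sum_j\hat M_j},\qquad
\hat M_k=\begin{cases}(k+1)(\Phi_{k+1}+1),&0\le k\le J,\\ \hat\mu_k\Phi_k,&J<k\le K,\\ k\Phi_k,&k>K.\end{cases}$$

**Theorem 2.** *With overwhelming probability,*
$$\mathrm{KL}(\xi\|\hat\xi)\le\frac{\min\{D_n,\sqrt n\}}{2n}+\tilde O(n^{-11/20}).$$

**Theorem 3.** *For every $\varepsilon>0$,*
$$\inf_{\tilde\xi}\sup_P\ \Pr\Big\{\mathrm{KL}(\xi\|\tilde\xi)\ge\frac{1-\varepsilon}{2\sqrt n}\ \text{ and }\ \|\xi-\tilde\xi\|_1\ge\frac{0.74}{n^{1/4}}\Big\}\longrightarrow1.$$
*The infimum is over all estimators, possibly randomized. The supremum is over distributions on a known alphabet of $\lfloor2\sqrt n\rfloor$ symbols.*

**Corollary 4.**

*(a) For every sequence $(P_n)$, almost surely,*
$$\limsup\sqrt n\,\mathrm{KL}(\xi\|\hat\xi)\le\tfrac12,\qquad \limsup n^{1/4}\|\xi-\hat\xi\|_1\le1.$$
*No estimator satisfies the first statement with a constant below $1/2$, or the second with a constant below $0.74$.*

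*(b) The minimax risks satisfy*
$$\inf_{\tilde\xi}\sup_P\mathbb E\,\mathrm{KL}(\xi\|\tilde\xi)=\frac{1+o(1)}{2\sqrt n},\qquad
\frac{0.74-o(1)}{n^{1/4}}\le\inf_{\tilde\xi}\sup_P\mathbb E\|\xi-\tilde\xi\|_1\le\frac{1+o(1)}{n^{1/4}}.$$

*(c) On any finite alphabet of size at least $2\sqrt n$, the minimax expected KL regret for estimating $P$, relative to the best natural estimator that knows $P$, is $(1+o(1))/(2\sqrt n)$.*

Thus we remove the logarithmic factors in the worst-case bounds of [6, 7] and find the exact KL constant. The bound $\tilde O(D_n/n)$ of [8] becomes $(1+o(1))D_n/(2n)$ whenever $D_n\ge n^{0.46}$. We do not determine the exact $L^1$ constant, and the tuning of $\hat\xi$ is chosen for asymptotics only.

The constant $1/2$ comes from Lemma 7. A convexity argument bounds the fluctuation of each frequency class by an increment of posterior means. Summation by parts then adds up these increments with no loss to first order.

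## 2. Preliminaries

Throughout, $n$ exceeds a sufficiently large absolute constant.

**Reduction to finite support.** Fix $n$ and $P$. Let $P^{(r)}$ keep the first $r$ atoms of $P$ and spread the remaining mass evenly over $r$ new points. The samples can be coupled so that, with probability tending to one as $r\to\infty$, they have the same $(\Phi_k)_{k\ge1}$ and $\|\xi-\xi^{(r)}\|_1\le2n/r$. Also $\lambda^{(r)}\to\lambda$ in $\ell^1$. Since $\hat\xi_k>0$ whenever $k=0$ or $\Phi_k>0$, both losses are continuous under this approximation. It therefore suffices to prove Theorems 1 and 2 uniformly over finitely supported $P=(p_i)$.

**Poissonization.** Put $\theta_i=np_i>0$, and let the $N_i\sim\mathrm{Poi}(\theta_i)$ be independent. Define
$$\Phi_k=\sum_i1\{N_i=k\},\qquad M_k=\sum_i\theta_i1\{N_i=k\},\qquad f_k=\mathbb E\Phi_k=\sum_iq_k(\theta_i).$$
Then
$$\sum_kkf_k=n,\qquad \mathbb EM_k=(k+1)f_{k+1}=n\lambda_k,\qquad n\Gamma_n=\sum_{k\ge1}k\min\{f_k,1\}.\tag{1}$$
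Conditioning on $\sum_iN_i=n$ recovers the original model, with $M_k=n\xi_k$. This event has probability at least $1/(e\sqrt n)$. So anything that holds w.o.p. in the Poisson model holds w.o.p. in the original one. Expectations in Sections 2–4 refer to the Poisson model unless stated otherwise.

**Lemma 5.** *Let $Z$ be a function of $(N_i)$. Suppose that for each $i$ there is a function $Z_i$ of $(N_j)_{j\ne i}$ with $|Z-Z_i|\le c_i(N_i)\le\beta$, and that $\sum_i\mathbb Ec_i(N_i)^2\le V$. Then, with probability at least $1-2e^{-3L^2/10}$,*
$$|Z-\mathbb EZ|\le L\sqrt V+L^2\beta.$$

*Proof.* Let $\mathcal F_i=\sigma(N_1,\dots,N_i)$ and $R_i=\mathbb E[Z-Z_i\mid\mathcal F_i]$, so that $|R_i|\le c_i(N_i)$. The Doob martingale of $Z$ has increments $R_i-\mathbb E[R_i\mid\mathcal F_{i-1}]$. They are bounded by $2\beta$, and their conditional variances sum to at most $V$. Freedman's inequality [12] gives
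$$\Pr(|Z-\mathbb EZ|>t)\le2\exp\Big(-\frac{t^2}{2V+4\beta t/3}\Big).$$
Take $t=L\sqrt V+L^2\beta$. ∎

In every application, $Z_i$ is obtained by deleting symbol $i$. Polynomially many such conclusions hold simultaneously w.o.p. In particular, w.o.p., for all $1\le k\le n$,
$$|\Phi_k-f_k|\le L\sqrt{f_k}+L^2\le f_k/2+2L^2.\tag{2}$$

**Near and far symbols.** Call $\theta$ *near* $k$ if $|\sqrt\theta-\sqrt k|\le L$, and *far* from $k$ otherwise. If $k>J$ and $\theta$ is near $k$, then $|\theta-k|\le2.5L\sqrt k$.

The inequalities $l!\ge(l/e)^l$ and $\log x\le x-1$ give $q_l(\theta)\le e^{-(\sqrt l-\sqrt\theta)^2}$. Also $q_l(\theta)\le\theta q_{l-1}(\theta)$ for $l\ge1$. Since $\sum_i\theta_i=n$, it follows that whenever $|\sqrt l-\sqrt k|\le1$,
$$\sum_{i:\ \theta_i\text{ far from }k}q_l(\theta_i)\le\delta_n:=ne^{-(L-2)^2}.\tag{3}$$
(For $l=0$, use the fact that the far $\theta_i$ exceed $1$.) The number $\delta_n$ decays faster than every power of $n$. Therefore the event
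$$\mathcal N=\{\theta_i\text{ is near }N_i\text{ for every }i\text{ with }N_i\le n\}$$
holds w.o.p. On $\mathcal N$,
$$M_k/\Phi_k\in I_k\quad\text{whenever }J<k\le n\text{ and }\Phi_k>0.\tag{4}$$

For $k\le J$, apply Lemma 5 to the part of $M_k$ coming from symbols near $k$, with $\beta=(\sqrt k+L)^2$ and $V=\beta(k+1)f_{k+1}$. This part equals $M_k$ on $\mathcal N$, and its mean is within $n\delta_n$ of $(k+1)f_{k+1}$. Together with (2), this gives, w.o.p.,
$$|M_k-(k+1)\Phi_{k+1}|\lesssim(k+1)\sqrt{1+f_{k+1}}\qquad(0\le k\le J).\tag{5}$$

**The KL loss.** Let $d(x,y)=x\log(x/y)-x+y=\int_y^x\frac{x-t}{t}\,dt$. The inequality $\log t\le t-1$ and the integral formula give, for every $\tau>0$,
$$d(x,y)\le\frac{(x-y)^2}{y},\qquad \frac{\min\{|x-y|,\tau\}^2}{2(x+\tau)}\le d(x,y)\le\frac{(x-y)^2}{2\min\{x,y\}}.\tag{6}$$

## 3. Proof of Theorem 1

Let $H=n^{3/4}$ and define
$$W=\sum_{J<k\le H}k|\Phi_k-\Phi_{k+1}|,\qquad W'=\sum_{k>H}k|\Phi_k-\Phi_{k+1}|.$$
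By (1), (5) and Cauchy–Schwarz, the indices $k\le J$ contribute $\lesssim J^2+J\sqrt n$ to $n\|\xi-\zeta\|_1$. For $k>J$, (4) shows that replacing $|M_k-(k+1)\Phi_{k+1}|$ by $k|\Phi_k-\Phi_{k+1}|$ costs at most $3L\sqrt k\,\Phi_k+\Phi_{k+1}$. In the original model $\sum_kk\Phi_k=n$, so w.o.p.
$$n\|\xi-\zeta\|_1=W+W'+\tilde O(n^{9/10}).\tag{7}$$

Put
$$G=\sum_{J<k\le H}k\min\{f_k,1\},\qquad G'=\sum_{k>H}kf_k.$$
Stirling's formula gives $q_k(\theta)\le k^{-1/2}$. For $k>H$ we get $kf_k=n\lambda_{k-1}\le n/\sqrt{k-1}$, so $f_k\le1$. By (1),
$$n\Gamma_n-J^2\le G+G'\le n\Gamma_n.\tag{8}$$

Apply Lemma 5 to $W$ and to $\sum_{k\le H}k\Phi_k$, with $c_i(N_i)=2N_i1\{N_i\le H+1\}$ and $V=4(H+1)n$. In the original model we obtain, w.o.p.,
$$W=\mathbb EW+\tilde O(n^{7/8}),\qquad\sum_{k>H}k\Phi_k=G'+\tilde O(n^{7/8}).\tag{9}$$

**Upper bound.** Since $\operatorname{Var}\Phi_k\le f_k$, we have
$$\mathbb E|\Phi_k-f_k|\le\min\{2f_k,\sqrt{f_k}\}\le2\sqrt{f_k\min\{f_k,1\}}.$$
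Cauchy–Schwarz and (1) give $\sum_kk\,\mathbb E|\Phi_k-f_k|\le2n\sqrt{\Gamma_n}$. For $J<k\le H$, (3) gives
$$(k+1)|f_{k+1}-f_k|=\Big|\sum_i(\theta_i-k-1)q_k(\theta_i)\Big|\le3L\sqrt k\,f_k+n\delta_n.$$
Hence $\mathbb EW\le4n\sqrt{\Gamma_n}+\tilde O(n^{9/10})$. Also $W'\le2\sum_{k>H}k\Phi_k$ and $\Gamma_n\le1$. The upper bound now follows from (7)–(9).

**Lower bound.** For $k>J$, put $\pi_i=q_k(\theta_i)+q_{k+1}(\theta_i)\le1/2$. The probability that $\Phi_k+\Phi_{k+1}$ is odd equals
$$\tfrac12\Big(1-\prod_i(1-2\pi_i)\Big)\ge\tfrac12(1-e^{-2f_k})\ge\tfrac25\min\{f_k,1\}.$$
On that event $|\Phi_k-\Phi_{k+1}|\ge1$. Thus $\mathbb EW\ge\frac25G$.

Nonnegative integers satisfy $|a-b|\ge a-ab$, so
$$W'\ge\sum_{k>H}k\Phi_k-Q,\qquad Q=\sum_{k>H}k\Phi_k\Phi_{k+1}.$$
We bound $Q$ in the original model. On $\mathcal N$, only symbols in $\mathcal H=\{i:\theta_i\ge H/2\}$ contribute to $Q$, and $|\mathcal H|\le2n/H$. Given $N_i+N_j=2k+1$, the count $N_i$ is binomial. It equals $k$ with probability at most $\binom{2k+1}{k}4^{-k}\le2/\sqrt k$. So the expected contribution to $Q$ from pairs in $\mathcal H$ is at most
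$$H^{-1/2}\sum_{i,j\in\mathcal H}(\theta_i+\theta_j)\le4n^2H^{-3/2}=4n^{7/8}.$$
By Markov's inequality, $Q\le n^{15/16}$ except with probability $O(n^{-1/16})$. The lower bound follows from (7)–(9). ∎

## 4. Proof of Theorem 2

In the original model $\sum_kM_k=n$. Applying $\log t\le t-1$ with $t=\sum_k\hat M_k/n$ gives
$$n\,\mathrm{KL}(\xi\|\hat\xi)\le\sum_{k=0}^nd(M_k,\hat M_k).\tag{10}$$
Put
$$u_k=1-e^{-f_k},\qquad U=\sum_{k\ge1}u_k.$$
We will show that the right side of (10) is at most $U/2+\tilde O(n^{9/20})$ w.o.p. in the Poisson model. The next lemma then finishes the proof.

**Lemma 6.** *Always $U\le\sqrt n$, and w.o.p. $U\le D_n+\tilde O(n^{9/20})$.*

*Proof.* Let $\psi(t)=\sup_{f\ge0}(1-e^{-f}-tf)$. This equals $1-t+t\log t$ on $(0,1]$ and vanishes for $t\ge1$. It is nonincreasing and has integral $1/4$. Taking $t=k/(2\sqrt n)$ in the $k$th term gives
$$U\le\sum_{k\ge1}\frac{kf_k}{2\sqrt n}+\sum_{k\ge1}\psi\Big(\frac k{2\sqrt n}\Big)\le\frac{\sqrt n}2+\frac{2\sqrt n}4=\sqrt n.$$

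For the second claim, the indices $k>K$ contribute at most $\sum_{k>K}f_k\le n/K=n^{9/20}$ to $U$. By (2), every $1\le k\le K$ with $f_k>L^3$ has $\Phi_k>0$. For the remaining $1\le k\le K$, use
$$\Pr(\Phi_k>0)=1-\prod_i(1-q_k(\theta_i))\ge u_k.$$
By Lemma 5 with $\beta=1$ and $V=KL^3$, the number of these indices with $\Phi_k>0$ is within $\tilde O(\sqrt K)$ of its mean. ∎

### 4.1 The main inequality

Give $\theta_i$ the weight $q_k(\theta_i)/f_k$. Let $\mu_k$ and $v_k$ be the mean and variance of the resulting distribution. The identity $\theta q_k(\theta)=(k+1)q_{k+1}(\theta)$ gives the standard empirical Bayes formulas (cf. [1, 13])
$$\mu_k=\frac{(k+1)f_{k+1}}{f_k},\qquad v_k=\mu_k(\mu_{k+1}-\mu_k).$$
In particular, $\mu_k$ is nondecreasing in $k$, and $\mu_k\le n$. Define
$$z_{ik}=\frac{\theta_i-\mu_k}{\sqrt{\mu_k}},\qquad Y_k=\sum_iz_{ik}1\{N_i=k\}=\frac{M_k-\mu_k\Phi_k}{\sqrt{\mu_k}}.$$

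**Lemma 7.** *With the convention $0/0=0$,*
$$\mathbb E\frac{Y_k^2}{\Phi_k}\le u_k(\mu_{k+1}-\mu_k),\qquad\text{and}\qquad\sum_{k\ge0}u_{k+1}(\mu_{k+1}-\mu_k)\le U+1.$$

*Proof.* The function $F(x)=(\sum_iz_{ik}x_i)^2/\sum_ix_i$, with $F(0)=0$, is convex on the nonnegative orthant. The variable $Y_k^2/\Phi_k$ is $F$ evaluated at independent Bernoulli variables with means $q_k(\theta_i)$.

A convex function $g$ satisfies $g(m)\ge g(0)+m(g(1)-g(0))$ for all integers $m\ge0$. So replacing a Bernoulli coordinate by a Poisson variable with the same mean cannot decrease $\mathbb EF$. Replace all the coordinates in turn.

Their sum is now $\mathrm{Poi}(f_k)$. Given that it equals $m\ge1$, the quantity $\sum_iz_{ik}x_i$ is a sum of $m$ i.i.d. centered variables of variance $v_k/\mu_k$. Thus the new expectation is exactly $u_kv_k/\mu_k$. This proves the first inequality.

For the second, note that $\mu_k-(k+1)$ has the sign of $f_{k+1}-f_k$, which is also the sign of $u_{k+1}-u_k$. Summing by parts twice,
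$$\begin{aligned}\sum_{k\ge0}u_{k+1}(\mu_{k+1}-\mu_k)&=-u_1\mu_0+\sum_{k\ge1}\mu_k(u_k-u_{k+1})\\&\le\sum_{k\ge1}(k+1)(u_k-u_{k+1})=u_1+U.\end{aligned}$$
The boundary terms at infinity vanish because $\mu_k\le n$ and $ku_k\le kf_k\to0$. ∎

### 4.2 Negligible indices

For $k\le J$, (2), (5) and (6) give, w.o.p.,
$$d(M_k,\hat M_k)\lesssim(k+1)\frac{1+f_{k+1}}{1+\Phi_{k+1}}\lesssim k+1.$$
These indices contribute $\tilde O(n^{2/5})$ in total.

Let
$$\mathcal R=\{k:\ J<k\le K,\ b_kf_k\ge L^4\}.$$
The other indices above $J$ satisfy
$$\sum_{k>J,\ k\notin\mathcal R}f_k\le L^4\sum_{J<k\le K}\frac1{b_k}+\frac nK\lesssim J^{3/4}K^{1/4}+n^{9/20}\lesssim n^{9/20}.$$
By Lemma 5, the corresponding sum of the $\Phi_k$ is also $\lesssim n^{9/20}$ w.o.p. If $J<k\le n$ and $\Phi_k>0$, then on $\mathcal N$ both $M_k/\Phi_k$ and $\hat M_k/\Phi_k$ lie in $I_k$. By (6), $d(M_k,\hat M_k)\lesssim\Phi_k$. Therefore, w.o.p.,
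$$\sum_{k\le n,\ k\notin\mathcal R}d(M_k,\hat M_k)\lesssim n^{9/20}.\tag{11}$$

### 4.3 The cost of estimating $\mu_k$

Write $\Delta g_l=g_{l+1}-g_l$.

**Lemma 8.** *For $k\in\mathcal R$ we have $\mu_k\in I_k$, $v_k\le CL^2k$, and*
$$|\Delta^jf_l|\le C(L/\sqrt k)^jf_k\qquad(0\le j\le3,\ |l-k|\le b_k).$$

*Proof.* We have $b_k\le2n^{-1/80}\sqrt k$, so $b_k+3\le\sqrt k/L$. Also $f_k\ge1/n$ and $\theta_i\le n$. By (3), symbols far from $k$ contribute $O(n^3\delta_n)$ to each quantity in the statement, which is negligible. Near symbols satisfy $|\theta_i-k|\le2.5L\sqrt k$. This proves the claims about $\mu_k$ and $v_k$.

Fix $\theta$ near $k$. Write $q_l=q_l(\theta)$ and $r_l=\theta/(l+1)-1$. For $|l-k|\le b_k+3$,
$$r_l=O(L/\sqrt k),\qquad\Delta r_l=O(1/k),\qquad\Delta^2r_l=O(1/k^2).$$
Since $q_{l+1}=(1+r_l)q_l$, we get $q_l\le Cq_k$ throughout this range. Put $s_l=r_lr_{l+1}+\Delta r_l$. Then
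$$\Delta q_l=q_lr_l,\qquad\Delta^2q_l=q_ls_l,\qquad\Delta^3q_l=q_l(r_ls_{l+1}+\Delta s_l).$$
Here $s_l=O(L^2/k)$, and $\Delta s_l=r_{l+1}(r_{l+2}-r_l)+\Delta^2r_l=O(Lk^{-3/2})$. Summing over the near symbols completes the proof. ∎

Fix $k\in\mathcal R$ and write $b=b_k$. The weights $w_j$ are symmetric and sum to one, so every sequence $g$ satisfies
$$\Big|\sum_jw_jg_{k+j}-g_k\Big|\le b^2\max_{|l-k|\le b}|\Delta^2g_l|.$$
Taking $g=f$ and $g=\Delta f$ bounds the biases of $A_k$ and $B_k-A_k$.

For their fluctuations we use Lemma 5. For $A_k$ take $\beta=1/b$ and $V=Cf_k/b$. For $B_k-A_k=\sum_j(w_{j-1}-w_j)\Phi_{k+j}$ take $\beta=b^{-2}$ and $V=Cf_k/b^3$. Since $bf_k\ge L^4$, we obtain, w.o.p.,
$$|A_k-f_k|\le Cf_k\Big(\frac{L^2b^2}k+\frac L{\sqrt{bf_k}}\Big)\le\frac{f_k}2,$$
$$|B_k-A_k-\Delta f_k|\le Cf_k\Big(\frac{L^3b^2}{k^{3/2}}+\frac L{\sqrt{b^3f_k}}\Big).$$
Using $|\Delta f_k|\le CLf_k/\sqrt k$ and $b\le\sqrt k$, it follows that
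$$\Big|\frac{B_k}{A_k}-\frac{f_{k+1}}{f_k}\Big|=\frac{|(B_k-A_k-\Delta f_k)-(A_k-f_k)\Delta f_k/f_k|}{A_k}\lesssim\frac{b^2}{k^{3/2}}+\frac1{\sqrt{b^3f_k}}.$$
Because $\mu_k\in I_k$, projection onto $I_k$ does not increase the distance to $\mu_k$, and leaves it at most $6L\sqrt k$. Hence
$$\frac{(\hat\mu_k-\mu_k)^2}{\mu_k}\lesssim\eta_k:=\min\Big\{1,\ \frac{b_k^4}{k^2}+\frac k{b_k^3f_k}\Big\}.$$
By the choice of $b_k$,
$$\sum_{k\in\mathcal R}\eta_kf_k\le\frac{16}{J^3}\sum_kkf_k+J^{9/4}\sum_{k>J}k^{-5/4}\le Cn^{2/5}.$$
Apply Lemma 5 to $\sum_{k\in\mathcal R}\eta_k\Phi_k$, with $\beta=1$ and $V=Cn^{2/5}$. We conclude that, w.o.p.,
$$S:=\sum_{k\in\mathcal R}\Phi_k\frac{(\hat\mu_k-\mu_k)^2}{\mu_k}\lesssim n^{2/5}.\tag{12}$$

### 4.4 Concentration of the main term

Let $Z=\sum_{k\in\mathcal R}Y_k^2/\Phi_k$. For $k\in\mathcal R$, Lemma 8 gives $f_k\le(1+CL/\sqrt J)f_{k+1}$. By concavity of $1-e^{-f}$, also $u_k\le(1+CL/\sqrt J)u_{k+1}$. Lemmas 6 and 7 now give
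$$\mathbb EZ\le(1+CLn^{-1/10})(U+1)\le U+\tilde O(n^{2/5}).\tag{13}$$

To obtain concentration we truncate. Put
$$a_k=\max\{1,f_k/L^3\},\qquad T_k(y,m)=\min\Big\{L^{10},\frac{y^2}{\max\{m,a_k\}}\Big\},\qquad\tilde Z=\sum_{k\in\mathcal R}T_k(Y_k,\Phi_k).$$
Always $\tilde Z\le Z$. We claim that equality holds w.o.p.

First, by (2), $\Phi_k\ge a_k$ whenever $\Phi_k>0$. Second, the part of $Y_k$ coming from symbols near $k$ has summands bounded by $CL$ and mean $O(n\delta_n)$, and it equals $Y_k$ on $\mathcal N$. So Lemma 5 gives $|Y_k|\le CL^3\sqrt{1+f_k}$. Therefore $Y_k^2/a_k\le CL^9\le L^{10}$, which proves the claim.

The function $T_k$ is Lipschitz in $y$ with constant $2L^5/\sqrt{a_k}$, and in $m$ with constant $L^{10}/a_k$. So deleting symbol $i$ changes $\tilde Z$ by at most $c_i(N_i)$, where
$$c_i(k)=L^{10}\min\Big\{1,\frac{2(1+|z_{ik}|)}{\sqrt{a_k}}\Big\}1\{k\in\mathcal R\}.$$
By Lemma 8,
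$$\sum_i\mathbb Ec_i(N_i)^2\lesssim\sum_{k\in\mathcal R}\frac{f_k}{a_k}\Big(1+\frac{v_k}{\mu_k}\Big)\lesssim K.$$
Lemma 5 and (13) give, w.o.p.,
$$Z=\tilde Z\le\mathbb EZ+\tilde O(\sqrt K)\le U+\tilde O(n^{2/5}).\tag{14}$$

### 4.5 Conclusion

Suppose $k\in\mathcal R$ and $\Phi_k>0$. On $\mathcal N$, the three numbers $M_k/\Phi_k$, $\hat\mu_k$ and $\mu_k$ lie in $I_k$. The last bound in (6) and the triangle inequality in $\ell^2$ give
$$2\sum_{k\in\mathcal R}d(M_k,\hat M_k)\le\Big(1+\frac{CL}{\sqrt J}\Big)\sum_{k\in\mathcal R}\frac{(M_k-\hat\mu_k\Phi_k)^2}{\mu_k\Phi_k}\le\Big(1+\frac{CL}{\sqrt J}\Big)(\sqrt Z+\sqrt S)^2.$$
By (12), (14) and $U\le\sqrt n$, this is at most $U+\tilde O(n^{9/20})$ w.o.p. Combining this with (10), (11) and Lemma 6 proves Theorem 2. ∎

## 5. Proof of Theorem 3

The proof of $U\le\sqrt n$ is nearly tight when $f_k\approx\log(2\sqrt n/k)$ for $k\le2\sqrt n$. We build a prior with this shape.

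**The prior.** Fix $\delta\in(0,1/4)$ and an integer $R\ge1$. Error terms in this section may depend on $\delta$ and $R$, but not on the estimator. Let $\rho(u)=\log(2/u)$ on $[\delta,2]$, and $\rho=0$ elsewhere. Then
$$\sigma:=\int\rho(u)\,du<2,\qquad\gamma:=\int u\rho(u)\,du<1.$$
Put $s=\lfloor\sigma\sqrt n\rfloor$, so that $s+1\le2\sqrt n$ for large $n$.

Take i.i.d. pairs $(t_i,N_i)$, $1\le i\le s$, where $t_i/\sqrt n$ has density $\rho/\sigma$ and $N_i\sim\mathrm{Poi}(t_i)$ given $t_i$. Set $N_0=(n-\sum_{i\ge1}N_i)_+$. Given all of these, draw $t_0$ from the Gamma density $t\mapsto q_{N_0}(t)$. Put $T=\sum_{i=0}^st_i$ and $p_i=t_i/T$.

By Chebyshev's inequality, $n^{-1}\sum_{i\ge1}N_i\to\gamma$ in probability. So the event $\mathcal E=\{\sum_{i\ge1}N_i\le n\}$ has probability tending to one. Conditionally on $\mathcal E$, the joint density of $(t,N)$ is proportional to
$$\prod_{i=1}^s\rho(t_i/\sqrt n)\ \prod_{i=0}^sq_{N_i}(t_i)\ 1\Big\{\sum_{i=0}^sN_i=n\Big\}.$$
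Under this law, $N$ given $t$ is exactly multinomial with parameters $n$ and $(p_i)$. We have thus defined a prior on $P$ together with the counts of a sample of size $n$.

Given the counts, the order of the sample is independent of $P$. So any estimator $\tilde\xi$ is a function of $N_1,\dots,N_s$ and independent randomness. Extend it arbitrarily off $\mathcal E$. Since $\Pr(\mathcal E)\to1$, it suffices to prove that the two lower bounds hold with probability tending to one under the unconditioned law.

**Occupancy.** In this section $\Phi_k$ counts only symbols $i\ge1$. Let
$$\mathcal I=\{k:2\delta\le k/\sqrt n\le2-\delta\},\qquad\mathcal K=\{k\in\mathcal I:1\le\Phi_k\le R\},$$
and let $\Pi_u\sim\mathrm{Poi}(\log(2/u))$. The variable $\Phi_k$ is binomial with $s$ trials. The Gamma density $q_k(\cdot)$ has mean and variance $k+1$. So, uniformly for $k\in\mathcal I$,
$$\mathbb E\Phi_k=\frac s{\sigma\sqrt n}\int q_k(t)\rho(t/\sqrt n)\,dt=\rho(k/\sqrt n)+o(1).$$
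Consequently, for bounded $g$ and continuous $h$,
$$\frac1{\sqrt n}\sum_{k\in\mathcal I}h(k/\sqrt n)\,g(\Phi_k)\longrightarrow\int_{2\delta}^{2-\delta}h(u)\,\mathbb Eg(\Pi_u)\,du\quad\text{in probability}.\tag{15}$$
Indeed, the mean converges by the Poisson approximation to the binomial. Changing one $N_i$ changes the left side by $O(n^{-1/2})$, so its variance is $O(s/n)\to0$ by the Efron–Stein inequality.

**The posterior.** Given the counts, $t_1,\dots,t_s$ are independent, with densities proportional to $q_{N_i}(t)\rho(t/\sqrt n)$. The function $\rho$ is bounded, and it is continuous and positive on a neighborhood of $[2\delta,2-\delta]$. Hence, uniformly for $N_i=k\in\mathcal I$, this posterior is within $o(1)$ of $\mathrm{Gamma}(k+1)$ in total variation. Therefore the variables
$$V_k=\frac{\sum_{i\ge1:\,N_i=k}t_i-k\Phi_k}{\sqrt{k\Phi_k}},\qquad k\in\mathcal K,$$
are conditionally independent, and their conditional laws converge weakly to $N(0,1)$, uniformly in $k$ and in the counts.

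**The losses.** With probability tending to one, $N_0>2\sqrt n$, and by Poisson tail bounds $\max_{i\ge1}|t_i-N_i|\le n^{1/3}$. Both $\sum_{i\ge1}(t_i-N_i)$ and $t_0-N_0$ have second moment $O(n)$, so $T=n+O_P(\sqrt n)$. Uniformly for $k\in\mathcal K$, it follows that
$$n\xi_k=\sum_{i\ge1:\,N_i=k}t_i+O_P(1)=(1+o_P(1))\,k\Phi_k.$$
Put
$$\alpha_k=\frac{n\tilde\xi_k-k\Phi_k}{\sqrt{k\Phi_k}},\qquad\ell_k=\min\{|V_k-\alpha_k|,R\}.$$
Then $n(\xi_k-\tilde\xi_k)=\sqrt{k\Phi_k}\,(V_k-\alpha_k+o_P(1))$ uniformly on $\mathcal K$. Use the identity $n\,\mathrm{KL}(\xi\|\tilde\xi)=\sum_kd(n\xi_k,n\tilde\xi_k)$, and apply (6) with $\tau=R\sqrt{k\Phi_k}$. This gives
$$n\,\mathrm{KL}(\xi\|\tilde\xi)\ge\frac12\sum_{k\in\mathcal K}\ell_k^2-o_P(n^{1/2}),\qquad n\|\xi-\tilde\xi\|_1\ge\sum_{k\in\mathcal K}\sqrt{k\Phi_k}\,\ell_k-o_P(n^{3/4}).$$

Condition on the counts and the estimator's randomness. The $\alpha_k$ are then constants, and the $\ell_k$ are independent and bounded. For a standard normal $\mathsf Z$ and $r\in\{1,2\}$, let $m_r=\mathbb E\min\{|\mathsf Z|,R\}^r$.

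For every $\alpha$, the variable $|\mathsf Z-\alpha|$ stochastically dominates $|\mathsf Z|$. The functions $x\mapsto\min\{|x-\alpha|,R\}^r$ are bounded and Lipschitz uniformly in $\alpha$. So the conditional mean of $\ell_k^r$ is at least $m_r-o(1)$. The conditional Chebyshev inequality and (15) yield
$$\sqrt n\,\mathrm{KL}(\xi\|\tilde\xi)\ge\frac{m_2}2\int_{2\delta}^{2-\delta}\Pr(1\le\Pi_u\le R)\,du-o_P(1),$$
$$n^{1/4}\|\xi-\tilde\xi\|_1\ge m_1\int_{2\delta}^{2-\delta}\sqrt u\ \mathbb E\big[\sqrt{\Pi_u}\,1\{\Pi_u\le R\}\big]\,du-o_P(1).$$

As $\delta\to0$ and $R\to\infty$, the first constant tends to
$$\frac12\int_0^2\Big(1-\frac u2\Big)du=\frac12.$$
With the substitution $u=2e^{-x}$, the second tends to
$$\sqrt{\frac2\pi}\ 2^{3/2}\sum_{m\ge1}\sqrt m\int_0^\infty e^{-5x/2}\frac{x^m}{m!}\,dx=\frac8{5\sqrt\pi}\sum_{m\ge1}\sqrt m\Big(\frac25\Big)^m.$$
The prefactor exceeds $0.902$, and the first six terms of the series sum to more than $0.821$. So this limit exceeds $0.74$. Choosing $\delta$ small and $R$ large proves Theorem 3. ∎

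## 6. Proof of Corollary 4

**(a)** The upper bounds follow from Theorem 2, Borel–Cantelli, and Pinsker's inequality $\|\xi-\hat\xi\|_1^2\le2\,\mathrm{KL}(\xi\|\hat\xi)$. For optimality, choose $P_n$ by Theorem 3. Events whose probabilities tend to one occur infinitely often almost surely.

**(b)** For large $n$, we have $\sum_k\hat M_k\le4n$, and $\hat M_k\ge1$ whenever $\xi_k>0$. Thus $\mathrm{KL}(\xi\|\hat\xi)\le\log(4n)$ always, and the exceptional event in Theorem 2 contributes negligibly to the risk. This gives the upper bounds. The lower bounds follow from Theorem 3.

**(c)** We use the reduction of [7]. Let $p^*$ split each $\xi_k$ evenly among the symbols with count $k$. Any natural estimator $\tilde p$ with class totals $\tilde\xi$ satisfies
$$\mathrm{KL}(P\|\tilde p)=\mathrm{KL}(P\|p^*)+\mathrm{KL}(\xi\|\tilde\xi).$$
So $p^*$ is the best natural estimator, and the regret of $\tilde p$ is $\mathbb E\,\mathrm{KL}(\xi\|\tilde\xi)$.

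For the upper bound, restrict $\hat\xi$ to the nonempty classes and renormalize, which cannot increase its loss. Then split each class total evenly.

For the lower bound, average an arbitrary estimator over all orderings of the sample and all relabelings of the alphabet. The result is natural. Its worst-case regret is no larger, because the loss is convex and the risk of $p^*$ is invariant under relabeling. Theorem 3 now applies. ∎
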